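# Existence and limits of stability of ring solitons in two-dimensional Fermi superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study ring solitons analytically in the zero-temperature Bogoliubov–de Gennes equations with a zero-range interaction. We prove that a static ring soliton exists at every binding energy in every sufficiently wide radial trap. This includes the uniform hard-wall disc, where simulations had suggested that none exists. Its free energy is the lowest barrier to reversing the sign of a real radial order parameter. We also prove that no trap makes a ring soliton a local minimum of the free energy, and that a gapped ring pinned at a nondegenerate minimum among real radial profiles is exponentially unstable. For thin rings we derive the curvature-induced potential to leading order. In the BCS limit the equilibrium radius in a harmonic trap is $R_{TF}/\sqrt3$, and the trap that balances a ring at every radius is of Coulomb form. Under a stated nondegeneracy assumption, thin rings are unstable to bending whatever the sign of their inertial mass.

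## I. INTRODUCTION

A static dark soliton is a line across which the superfluid order parameter changes sign. In Fermi superfluids, its structure, motion and snake instability have mostly been studied by solving the Bogoliubov–de Gennes (BdG) equations numerically [1–3]. An effective field theory also predicts a Josephson-type decay [4]. In two dimensions, Major and Brand found a range of couplings in which the inertial mass is positive, and associated it with stability [5].

Ring solitons are better understood in Bose–Einstein condensates (BECs) [6]. There the energy per unit length determines their radial motion [7] and bending modes [8], and a potential with an $r^{-2/3}$ term supports rings of any radius [9]. Sun *et al.* [10] recently simulated rings in a balanced two-dimensional Fermi superfluid. They concluded that no static ring exists in a uniform disc, while a harmonic trap stabilizes one at a maximum of the free energy. They left open the form of the curvature-induced potential, and whether some ideal trap balances it at all radii.

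Here we obtain three theorems that hold at every coupling, without a gradient or quasiclassical expansion. Theorem 1 constructs the ring soliton, also in the uniform disc. Theorem 2 excludes energetic stability in every trap. Theorem 3 gives a criterion for exponential instability in each angular channel. We then address the two open questions to leading order in the ratio of ring width to radius. These last results are asymptotic derivations, not theorems.

Several of our tools have precedents. Min-max constructions of excited states are known in Hartree–Fock theory [11]. Mean-field ground states with attraction were analyzed on lattices in Ref. [12], and the preference of a time-reversal-symmetric junction for zero phase difference was proved in Ref. [13]. Theorem 3 is a fermionic analogue of instability criteria for nonlinear Schrödinger equations [14].

Section II introduces the free energy and its fluctuation operators. Section III treats the uniform system, the harmonic trap, the decay of rings and the ideal trap. Section IV concludes.

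## II. METHODS

We consider a balanced Fermi gas at zero temperature in a hard-wall disc of radius $R$, with a bounded potential $V\ge0$. We set $\hbar=1$ and the atomic mass to $1/2$. Let $H_0=-\nabla^2+V$ have real orthonormal eigenfunctions $\psi_i$ and eigenvalues $\epsilon_i$. The chemical potential $\mu$ is fixed, and we assume throughout that $\xi_i=\epsilon_i-\mu\neq0$ for all $i$. The BdG equations are

$$
H\binom{u_n}{v_n}=E_n\binom{u_n}{v_n},\qquad H=\begin{pmatrix}H_0-\mu&\Delta\\ \Delta^*&\mu-H_0\end{pmatrix},\tag{1}
$$

$$
\Delta=g\sum_nu_nv_n^*,\qquad \frac1g=\int\frac{d^2k}{(2\pi)^2}\frac1{2k^2+E_b},\tag{2}
$$

where $E_b>0$ is the binding energy. In the time-dependent equations, $i\partial_t$ replaces $E_n$.

Eigenvectors come in pairs $(u,v)$ and $(-v^*,u^*)$ with opposite energies. The sum in Eq. (2) contains one member of each pair, with $E_n\ge0$. We call $\Delta$ *gapped* if no $E_n$ vanishes. A *ring soliton* is a real radial solution that takes both signs.

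**Free energy.** Let $p_\tau(x,y)$ be the kernel of $e^{-\tau H_0}$. It lies between zero and the free heat kernel. As in Ref. [15], we remove the ultraviolet divergence by subtracting a single-particle Green function. This replaces $1/g$ by

$$
w(x)=\int_0^\infty d\tau\left[\frac{e^{-E_b\tau}}{8\pi\tau}-e^{-2E_b\tau}p_{2\tau}(x,x)\right]\ge\frac{\ln2}{8\pi}.\tag{3}
$$

Write $\int_\omega=\int_{-\infty}^{\infty} d\omega/2\pi$, $A_\omega=(H_0+E_b-i\omega)^{-1}$ and $B_\omega=(H_0-\mu-i\omega)^{-1}$. We use $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm. Define

$$
\Omega_\eta[\Delta]=\int w|\Delta|^2+\int_\omega\Big(\|A_\omega\Delta\|_{HS}^2-\chi_\eta\ln D_\omega\Big),\qquad D_\omega=\det(1+B_\omega\Delta B_\omega^\dagger\Delta^*),\tag{4}
$$

where $\chi_\eta$ is the indicator of $|\omega|>\eta$ and $0\le\eta<1$.

The determinant is the ratio $\prod_n(E_n^2+\omega^2)/(\xi_n^2+\omega^2)$. Thus $\Omega\equiv\Omega_0$ is the renormalized form of $\|\Delta\|^2/g-\sum_n(E_n-|\xi_n|)$, the free energy relative to the normal state. A positive $\eta$ is an auxiliary infrared cutoff. It multiplies each term of Eq. (2) by $t_\eta(E_n)=(2/\pi)\arctan(E_n/\eta)$.

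**Smoothness and compactness.** We split $\Omega_\eta=Q+P_\eta$, where

$$
Q[\Delta]=\int w|\Delta|^2+\frac12\int_\omega\iint|A_\omega(x,y)|^2|\Delta(x)-\Delta(y)|^2,
$$

$$
P_\eta[\Delta]=\int_\omega\Big(\mathrm{Tr}\,A_\omega\Delta A_\omega^\dagger\Delta^*-\chi_\eta\ln D_\omega\Big).
$$

By Plancherel's theorem,

$$
Q[\Delta]=\int_0^\infty d\tau\left[\frac{e^{-E_b\tau}}{8\pi\tau}\|\Delta\|^2-e^{-2E_b\tau}\iint p_\tau(x,y)^2\Delta^*(x)\Delta(y)\right].\tag{5}
$$

The integrand is nonnegative. Dropping $\tau<\tau_0$ leaves a constant minus a compact operator, and the constant diverges as $\tau_0\to0$. Hence the Hilbert space $X=\{\Delta:Q[\Delta]<\infty\}$ is compactly embedded in $L^2$.

The heat-kernel bound gives

$$
\sum_i\frac{\psi_i(x)^2}{(1+\epsilon_i)^{3/2}}\le\frac1{2\pi},\qquad \|A_\omega\phi\|_{HS}^2+\|B_\omega\phi\|_{HS}^2\le\frac{C\|\phi\|^2}{1+|\omega|}.\tag{6}
$$

By the Neumann series and the resolvent identity, the second bound also holds for $(H-i\omega)^{-1}$ at $|\omega|\ge1$, uniformly for bounded $\|\Delta\|$.

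Since $B_\omega-A_\omega=(\mu+E_b)B_\omega A_\omega$, the integrand of $P_\eta$ and its derivatives in $\Delta$ are $O(\omega^{-2})$. Therefore $P_\eta$ is smooth on $L^2$ for $\eta>0$. Near a gapped $\Delta$, $P_0$ is also smooth, and $P_\eta\to P_0$ with two derivatives.

Taking $\phi=1$ bounds $\sum_n(1+E_n^2)^{-1}$, so $|\ln D_\omega|\le C(1+|\ln|\omega||)$ for $|\omega|<1$. Consequently $P_\eta$ is bounded, and tends uniformly to $P_0$, on every bounded subset of $L^2$.

**Lower bound.** Put $\rho_i=\int|\Delta|^2\psi_i^2$. Hadamard's determinant inequality gives

$$
D_\omega\le\prod_i\Big(1+\frac{\rho_i}{\xi_i^2+\omega^2}\Big).
$$

In Eq. (4), each index $i\le I$ then contributes at least $-\sqrt{\rho_i}\ge-\|\psi_i\|_\infty\|\Delta\|$. For large $I$, each $i>I$ contributes at least

$$
\frac{\rho_i}{2(\epsilon_i+E_b)}-\frac{\rho_i}{2\xi_i}\ge-\frac{C\rho_i}{\epsilon_i^2}.
$$

By Eq. (6), these terms sum to at least $-C\epsilon_I^{-1/2}\|\Delta\|^2$. Fixing $I$ large and using Eq. (3), we obtain

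$$
\Omega_\eta[\Delta]\ge c_0\|\Delta\|^2-C\|\Delta\|,\tag{7}
$$

with $c_0>0$ and $C$ independent of $\eta$.

For $\eta>0$, sublevel sets are thus bounded in $X$, and the gradient is twice the identity plus a compact map. This gives the Palais–Smale condition: a sequence with bounded energy and vanishing gradient has a convergent subsequence.

**Fluctuations.** For real $\Delta$, particle–hole symmetry gives

$$
(H-i\omega)^{-1}=\begin{pmatrix}G&F\\ \bar F&-\bar G\end{pmatrix},\qquad G^T=G,\quad F^\dagger=F.
$$

Let $a,b$ be real. Expanding $\ln D_\omega$ shows that the second-order term of $\Omega_\eta[\Delta+a+ib]$ is $\langle a,L_+a\rangle+\langle b,L_-b\rangle$, where

$$
\langle\phi,L_\pm\phi\rangle=\int w\phi^2+\int_\omega\left[\|A_\omega\phi\|_{HS}^2-\chi_\eta\iint\big(|G(x,y)|^2\mp|F(x,y)|^2\big)\phi(x)\phi(y)\right].\tag{8}
$$

Here $\Delta$ must be gapped if $\eta=0$. Both forms differ from $Q$ by a bounded form, so $L_\pm$ have discrete spectra.

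Commuting the resolvent with $\mathrm{diag}(1,-1)$ gives the Ward identity $F=G\Delta\bar G+F\Delta F$. Its diagonal is

$$
F(x,x)=\int\big(|G(x,y)|^2+|F(x,y)|^2\big)\Delta(y)\,dy.\tag{9}
$$

The first variation of $\ln D_\omega$ is $2\int F(x,x)a(x)\,dx$. The gap equation is therefore $L_-\Delta=0$.

We also need unique continuation. For a real eigenvector, $z=u+iv$ obeys $|\nabla^2z|\le(|V-\mu|+|\Delta|+|E|)|z|$, with a square-integrable coefficient. Such a function cannot vanish on a set of positive measure [16]. (Adding a dummy coordinate reduces this to the three-dimensional statement.) It follows that the nonnegative kernel

$$
K(x,y)=\int_\omega\chi_\eta\big(|G(x,y)|^2+|F(x,y)|^2\big)
$$

has a positive integral over $S_1\times S_2$ whenever both sets have positive measure. Otherwise, by analyticity in $\omega$, every spectral projector of $H$ would vanish on $S_1\times S_2$. Its eigenvectors remain independent on $S_1$, so they would vanish on $S_2$.

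**Lemma.** *Let $\Delta\ne0$ be a real critical point of $\Omega_\eta$, gapped if $\eta=0$. The lowest eigenvalue of $L_-$ is simple and has an eigenfunction $f\ge0$.*

*(a) If $\Delta$ changes sign, this eigenvalue is negative.*

*(b) If $\Delta$ has one sign, this eigenvalue is zero and $L_+>0$.*

*Proof.* Let $\phi_>$ and $\phi_<$ be the positive and negative parts of $\phi$. Equation (8) gives

$$
\langle\phi,L_-\phi\rangle-\langle|\phi|,L_-|\phi|\rangle=4\iint K(x,y)\phi_>(x)\phi_<(y),\tag{10}
$$

which is positive if $\phi$ changes sign. Lowest eigenfunctions therefore have one sign. Every two-dimensional space contains a sign-changing function, so the lowest eigenvalue is simple. Since $L_-\Delta=0$, part (a) follows.

Now let $\Delta\ge0$. If the lowest eigenvalue were negative, $f$ and $\Delta$ would be orthogonal, so $f\Delta=0$. Then $0=\langle f,L_-\Delta\rangle=-\iint K(x,y)f(x)\Delta(y)<0$, a contradiction.

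Equation (8) now gives $\langle\phi,L_+\phi\rangle\ge\langle|\phi|,L_-|\phi|\rangle\ge0$. If $\langle\phi,L_+\phi\rangle=0$ for some $\phi\ne0$, then $|\phi|\propto\Delta$, and $F(x,y)=0$ wherever $\phi(x)\phi(y)>0$. Hence $\mathrm{Tr}\,F\Delta=0$. This contradicts Eq. (9), because $\iint K(x,y)\Delta(x)\Delta(y)>0$. ∎

## III. RESULTS OF THE RING SOLITON

### A. Uniform system

A ring that grows from the centre to the edge reverses the sign of the order parameter. This suggests the level

$$
c=\inf_\Gamma\ \max_{\Delta\in\Gamma}\ \Omega[\Delta],\tag{11}
$$

where $\Gamma$ runs over continuous paths of real radial functions in $X$ that join some function to its negative. The argument is the same for the uniform disc and for any radial trap, so we keep $V$ general. Let $L_0$ be the common value of $L_\pm$ at $\Delta=0$ and $\eta=0$.

**Theorem 1.** *(a) Let $V$ be radial, and suppose that $L_0$ has at least two negative eigenvalues on radial functions. Then Eqs. (1) and (2) have a ring soliton with $\Omega=c<0$. If it is gapped, the two lowest radial eigenvalues of $L_+$ satisfy $\lambda_1\le0\le\lambda_2$.*

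*(b) Fix any $E_b>0$ and $\mu>-E_b/2$. Let $V(r)=W(r/R)$, where $W\ge0$ is continuous on $[0,1]$ and $W(0)=0$. Then the hypothesis of (a) holds for all sufficiently large $R$. In particular, it holds for $V=0$.*

*Proof of (a).* We work with real radial functions. By symmetry, a critical point in this class is critical in all directions. A small half circle in the negative plane of $L_0$ shows that $c<0$. Let $c_\eta$ be the level (11) for $\Omega_\eta$. Equation (7) and the uniform convergence of $P_\eta$ give $c_\eta\to c$.

*Step 1: positive cutoff.* We use the mountain-pass theorem with its index estimate [17]. It applies to a $C^2$ Palais–Smale functional on a Hilbert space whose Hessian is a positive multiple of the identity plus a compact operator. Suppose the min-max level over paths between two points exceeds the values at both points. Then that level contains a critical point whose Hessian has at most one negative eigenvalue and is not positive definite.

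Take $\eta>0$ with $c_\eta+\eta<0$. Some connected component of $\{\Omega_\eta<c_\eta+\eta\}$ is invariant under $\Delta\to-\Delta$. By Ekeland's principle and the Palais–Smale condition, $\Omega_\eta$ has a minimizer $\Delta_*\ne0$ in this component. The min-max level $c'$ between $\Delta_*$ and $-\Delta_*$ lies in $[c_\eta,c_\eta+\eta)$.

If $c'>\Omega_\eta[\Delta_*]$, we apply the theorem. If $c'=\Omega_\eta[\Delta_*]$, then $\Delta_*$ is itself a degenerate minimum. In both cases we obtain a critical point $\Delta_\eta$ at level $c'$ with $\lambda_1\le0\le\lambda_2$. By part (b) of the Lemma, it changes sign.

*Step 2: removing the cutoff.* The $\Delta_\eta$ are bounded in $X$. Along a sequence $\eta\to0$, they converge weakly in $X$ and strongly in $L^2$ to some $\Delta$. Equation (7) and $c<0$ imply $\Delta\ne0$. The resolvents of $H$ converge in norm. Hence only finitely many levels approach zero, and along a subsequence their eigenvectors converge uniformly.

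We must show that $t_\eta(E_n)\to1$ also for these levels, since otherwise the limit would have fractional occupations. For a real radial $\phi$, let $\hat\phi=\left(\begin{smallmatrix}0&\phi\\ \phi&0\end{smallmatrix}\right)$ and $\tilde t=t_\eta-t_1$. The terms $-\ln D_\omega$ with $\eta<|\omega|<1$ contribute to $\langle\phi,L_+\phi\rangle$ the amount

$$
-\frac14\sum_{m,n}|\langle m|\hat\phi|n\rangle|^2\,\frac{\tilde t(E_m)-\tilde t(E_n)}{E_m-E_n}.\tag{12}
$$

The sum runs over levels of both signs, and the quotient is a derivative when $E_m=E_n$. For fixed $\phi$, the rest of $\langle\phi,L_+\phi\rangle$ stays bounded.

If at least one of the two levels stays away from zero, the quotient is bounded by $C/[(1+|E_m|)(1+|E_n|)]$. These terms have a bounded sum by Eq. (6). Among levels that approach zero, the $t_1$ part is bounded and the $t_\eta$ part is nonpositive.

Suppose that some $t_\eta(E_n)$ does not tend to 1. Then $E_n=O(\eta)$ along a subsequence. Its eigenvector tends to a zero mode $(u,v)e^{il\theta}$ with real radial $u,v$, and its partner at energy $-E_n$ tends to $(-v,u)e^{il\theta}$. Keeping these two levels in Eq. (12) gives

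$$
\langle\phi,L_+\phi\rangle\le C_\phi-\frac{c_1}{\eta}\left[\Big(\int\phi\,uv\Big)^2+\Big(\int\phi\,(u^2-v^2)\Big)^2+o(1)\right],\qquad c_1>0.\tag{13}
$$

The functions $uv$ and $u^2-v^2$ are linearly independent. If they were not, a constant rotation of $(u,v)$, which is again a zero mode, would give $uv\equiv0$. On the open set where $u\ne0$ we would have $v=0$, and Eq. (1) would force $\Delta=0$ there. The same holds where $v\neq0$. Unique continuation would then give $\Delta\equiv0$.

We can therefore choose a two-dimensional space of smooth radial $\phi$ on which the bracket in Eq. (13) is positive definite. For small $\eta$, $L_+$ is negative on this space, contradicting $\lambda_2\ge0$.

All weights thus tend to 1. The gradients $P_\eta'[\Delta_\eta]$ converge in $L^2$, and $\Delta$ solves Eqs. (1) and (2). Testing the gap equations with $\Delta_\eta$ and $\Delta$ gives $Q[\Delta_\eta]\to Q[\Delta]$. Hence $\Omega[\Delta]=c$.

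*Step 3: the sign change survives.* Suppose that $\Delta$ has one sign. By Eq. (1), a real zero mode would satisfy $\int\Delta(u^2+v^2)=0$, which unique continuation excludes. So $\Delta$ is gapped, and the eigenvalues of $L_-$ converge as $\eta\to0$. By the Lemma, $L_-$ has at least two nonpositive eigenvalues at $\Delta_\eta$, but only one at $\Delta$. This is a contradiction. For gapped $\Delta$, the same convergence for $L_+$ gives $\lambda_1\le0\le\lambda_2$.

*Proof of (b).* Fix a smooth radial $\phi$ of compact support, and put $\phi_{ij}=\int\phi\psi_i\psi_j$. Frequency integration gives

$$
\langle\phi,L_0\phi\rangle=Q[\phi]+\sum_{ij}\phi_{ij}^2\left[\frac1{\epsilon_i+\epsilon_j+2E_b}-\frac{\Theta(\xi_i\xi_j)}{|\xi_i+\xi_j|}\right],\tag{14}
$$

where $\Theta$ is the step function. Adding $\delta>0$ to the last denominator gives an upper bound. The bracket is then at most $C/[(1+\epsilon_i)(1+\epsilon_j)]$ in modulus. By the first bound in Eq. (6), the high-energy tail of the sum is small uniformly in $R$.

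As $R\to\infty$, the Feynman–Kac formula shows that $p_\tau$ tends to the free kernel. On the support of $\phi$, the difference of the two kernels on the diagonal is bounded uniformly in $\tau$ and large $R$. Dominated convergence in Eq. (5) shows that $Q[\phi]$ tends to its free value.

The measure with weights $\phi_{ij}^2$ at $(\epsilon_i,\epsilon_j)$ has Laplace transform $\iint p_\tau p_{\tau'}\phi(x)\phi(y)$, so it also tends to its free counterpart. The latter gives no weight to the lines $\xi=0$. Our upper bound therefore converges to a translation-invariant quadratic form. Its Fourier multiplier is continuous, grows at most logarithmically, and at $q=0$ equals

$$
\int\frac{d^2k}{(2\pi)^2}\left[\frac1{2k^2+E_b}-\frac1{2|k^2-\mu|+\delta}\right].
$$

For $\mu>-E_b/2$, this is negative when $\delta$ is small. After a sufficiently large dilation, any two-dimensional space of such $\phi$ is thus negative for the limiting form. It is then negative for $L_0$ at large $R$. ∎

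The condition $\mu>-E_b/2$ just says that the bulk density is positive [18]. Hence the conclusion of Ref. [10] that a uniform disc has no static ring does not hold for large discs. The next subsection explains why the drift observed there is nevertheless expected.

### B. System in a harmonic trap

The choice $W\propto r^2$ in Theorem 1 gives a ring soliton in every sufficiently wide harmonic trap. Equation (11) is an exact form of the free-energy maximum observed in Ref. [10], but it does not give the radius.

For that we turn to the *thin-ring limit*. The healing length $r_h$ is taken small compared with the ring radius, its distance from the edge, and the scale of $V$. We follow the line-energy method used for bosons [7,8] and work to leading order.

In two-dimensional mean-field theory [18], the local Fermi energy and bulk gap are

$$
E_F(r)=k_F(r)^2=\mu+\tfrac12E_b-V(r),\qquad \Delta_0=\sqrt{2E_bE_F}.
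$$

Let $\sigma(E_F)$ be the excess free energy per unit length of a straight soliton, at fixed $E_b$. A thin ring has the straight profile locally, up to corrections of relative order $r_h/r$. Its excess free energy is therefore

$$
U(r)=2\pi r\,\sigma\big(E_F(r)\big).\tag{15}
$$

This is the effective potential sought in Ref. [10], with the curvature entering through the factor $r$.

For $V=0$ it is linear, as found numerically there, and a ring of negative mass moves outward. The ring energy can fall again only where the ring merges with the boundary layer. This picture places the static ring of the uniform disc near the wall.

In a trap, $U'(r_s)=0$ gives

$$
\alpha\,r_sV'(r_s)=E_F(r_s),\qquad \alpha=\frac{\partial\ln\sigma}{\partial\ln E_F}.\tag{16}
$$

The exponent $\alpha$ follows from scaling in both limits of the crossover.

For $E_b\ll E_F$, linearizing the dispersion at the Fermi surface leaves one length, $v_F/\Delta_0$, and one energy density, $\Delta_0^2/4\pi$. Hence

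$$
\sigma\propto k_F\Delta_0\propto\sqrt{E_b}\,E_F,\qquad\alpha=1.\tag{17}
$$

For $E_b\gg E_F$, the pairs obey the Gross–Pitaevskii equation [19], with density $n_B=k_F^2/4\pi$ and sound speed $c_s=v_F/\sqrt2$. Hence

$$
\sigma=\tfrac43n_Bc_s=\frac{\sqrt2}{3\pi}E_F^{3/2},\qquad\alpha=\tfrac32.\tag{18}
$$

In a harmonic trap $E_F(r)\propto1-r^2/R_{TF}^2$, where $R_{TF}$ is the Thomas–Fermi radius. Equation (16) becomes

$$
r_s=\frac{R_{TF}}{\sqrt{1+2\alpha}}=\begin{cases}R_{TF}/\sqrt3&\text{(BCS limit)},\\ R_{TF}/2&\text{(BEC limit)}.\end{cases}\tag{19}
$$

The second value is the known bosonic one [7]. At fixed particle number, $R_{TF}$ does not depend on $E_b$. The radius thus falls by a factor $\sqrt3/2$ across the crossover and then saturates, in line with the trend reported in Ref. [10].

### C. Decay of ring solitons

We now return to the exact equations and ask how stable a ring can be.

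**Theorem 2.** *For any bounded $V\ge0$, radial or not, no real sign-changing solution is a local minimum of $\Omega$.*

*Proof.* If $\Delta$ is gapped, Eq. (10) and $L_-\Delta=0$ give

$$
\Omega[\Delta+is|\Delta|]-\Omega[\Delta]=-4s^2\iint K(x,y)\Delta_>(x)\Delta_<(y)+o(s^2),
$$

which is negative for small $s\ne0$.

If there is a real zero mode, $uv$ and $u^2-v^2$ cannot both vanish identically. Some smooth real $\phi$ therefore splits the zero level at first order. Near $\Delta$, $\Omega$ is a smooth function minus the sum of $|E_n|$ over the split pairs. Hence $\Omega[\Delta+s\phi]+\Omega[\Delta-s\phi]-2\Omega[\Delta]\le-c_2|s|+O(s^2)$ with $c_2>0$. ∎

A saddle point can still be dynamically stable, so a separate criterion is needed. For a gapped ring soliton, let $-\lambda<0$ be the lowest eigenvalue of $L_-$. Its normalized eigenfunction $f\ge0$ is radial, because the eigenvalue is simple. Define

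$$
J=\iint K(x,y)f(x)f(y)\,[1-\cos(\theta_x-\theta_y)],\qquad \ell_*=\sqrt{\lambda/J}.\tag{20}
$$

By *channel $\ell$* we mean functions of the form $\phi(r)\cos\ell\theta$.

**Theorem 3.** *Let $\Delta$ be a gapped ring soliton in a radial trap, and let $\ell=0$ or $0<\ell<\ell_*$. If $L_+>0$ in channel $\ell$, the linearized time-dependent BdG equations have a solution in that channel that grows as $e^{\gamma t}$ with $\gamma>0$.*

*Proof.* Equation (8) and $1-\cos\ell\theta\le\ell^2(1-\cos\theta)$ give

$$
\langle fe^{i\ell\theta},L_-fe^{i\ell\theta}\rangle\le-\lambda+\ell^2J<0.
$$

Thus $L_-$ has a negative eigenvalue in channel $\ell$.

Choose real eigenvectors with $E_n>0$. Put $E_{mn}=E_m+E_n$ and $Y^\pm_{mn}=u_mu_n\mp v_mv_n$. Under $\delta\Delta=(a+ib)e^{\gamma t}$, the state $(u_n,v_n)$ acquires a component along $(-v_m,u_m)$ with relative amplitude $d_{mn}e^{\gamma t}$, where

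$$
d_{mn}=\frac{\langle Y^+_{mn},a\rangle-i\langle Y^-_{mn},b\rangle}{E_{mn}+i\gamma}.
$$

Mixing among positive-energy states cancels in Eq. (2), which becomes

$$
\frac{a+ib}{g}=\sum_{mn}\big(Y^+_{mn}\,\mathrm{Re}\,d_{mn}-iY^-_{mn}\,\mathrm{Im}\,d_{mn}\big).
$$

At $\gamma=0$ this is the static response, whose renormalized form is $L_\pm$. Separating that part, we obtain

$$
L_+(\gamma)a+\gamma Mb=0,\qquad L_-(\gamma)b-\gamma M^Ta=0,\tag{21}
$$

$$
L_\pm(\gamma)=L_\pm+\sum_{mn}\frac{\gamma^2\,|Y^\pm_{mn}\rangle\langle Y^\pm_{mn}|}{E_{mn}(E_{mn}^2+\gamma^2)},\qquad M=\sum_{mn}\frac{|Y^+_{mn}\rangle\langle Y^-_{mn}|}{E_{mn}^2+\gamma^2}.
$$

The gap and Eq. (6) give $\sum\langle Y^\pm_{mn},\phi\rangle^2/E_{mn}^2\le C\|\phi\|^2$. These sums therefore define bounded operators that depend continuously on $\gamma$. By symmetry, they preserve each channel.

In channel $\ell$ we have $L_+(\gamma)\ge L_+>0$, so we can eliminate $a$:

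$$
T(\gamma)b=0,\qquad T(\gamma)=L_-(\gamma)+\gamma^2M^TL_+(\gamma)^{-1}M\ \ge\ L_-(\gamma).\tag{22}
$$

The operator $T(\gamma)$ is self-adjoint with discrete spectrum. Its lowest eigenvalue is continuous in $\gamma$ and negative at $\gamma=0$.

For each nonzero $\phi\in X$, $\langle\phi,L_-(\gamma)\phi\rangle$ increases to infinity with $\gamma$. Indeed, $\sum\langle Y^-_{mn},\phi\rangle^2/E_{mn}$ is the unrenormalized pair response, which diverges together with $\int_\omega\|A_\omega\phi\|_{HS}^2$.

It follows that $L_-(\gamma)>0$ for large $\gamma$. Otherwise its normalized lowest eigenvectors would stay bounded in $X$. They would have a nonzero $L^2$ limit point on which $L_-(\gamma)$ is nonpositive for all $\gamma$, which we have just excluded.

The lowest eigenvalue of $T(\gamma)$ therefore vanishes at some $\gamma>0$, and its eigenvector solves Eq. (21). ∎

For $\ell=0$, the theorem says that a gapped ring at a nondegenerate minimum of $\Omega$ among real radial profiles is always unstable. Radial stability requires $\lambda_1\le0$, which the ring of Theorem 1 satisfies when it is gapped. This proves the necessity part of the maximum rule of Ref. [10], with no assumption about the soliton mass.

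The channels $\ell\ne0$ are absent from calculations with a radial order parameter. We evaluate them in the thin-ring limit under one further assumption: the straight soliton is gapped and stable against real deformations, with translation as its only zero mode.

The only soft real deformation of the ring is then a displacement $r(\theta)=r_s+s\cos\ell\theta$. Expanding its line energy $\int\sigma\sqrt{r^2+r'^2}\,d\theta$ gives

$$
\delta\Omega=\frac{s^2U(r_s)}{4r_s^2}(\ell^2-\kappa),\qquad \kappa=-\frac{r_s^2U''}{U}=1+\frac{r_sV''}{V'}+\frac1\alpha-\frac1{\alpha^2}\frac{\partial\alpha}{\partial\ln E_F}.\tag{23}
$$

Thus $L_+>0$ in channel $\ell$ when $\ell^2>\kappa$. At fixed coupling, $\lambda$ tends to its straight-soliton value, $f$ is localized at the ring, and $K$ has a finite decay length. Equation (20) then gives $\ell_*\sim r_s/r_h\gg1$. By Theorem 3, every channel with

$$
\kappa<\ell^2<\ell_*^2\tag{24}
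$$

is unstable.

In a harmonic trap, $\kappa=3$ in the BCS limit. In the BEC limit $\kappa=8/3$, in agreement with Ref. [8]. In both limits the quadrupole channel $\ell=2$ is already unstable. The inertial mass does not enter this argument, so a positive mass [5] does not by itself protect the soliton.

### D. Ideal trap of ring dark soliton

A thin ring is static at every radius precisely when $U(r)$ is a constant $U_0$. The derivative $\partial\sigma/\partial E_F$ is the number of missing atoms per unit length, which is positive for a density dip. We can therefore invert Eq. (15):

$$
V_{\rm ideal}(r)=\mu+\tfrac12E_b-\sigma^{-1}\!\left(\frac{U_0}{2\pi r}\right).\tag{25}
$$

With Eqs. (17) and (18), and a constant $Z>0$, this becomes

$$
V_{\rm ideal}(r)-\mu-\tfrac12E_b=\begin{cases}-Z/r&\text{(BCS limit)},\\ -Z/r^{2/3}&\text{(BEC limit)}.\end{cases}\tag{26}
$$

The second line agrees at large $r$ with the exact bosonic solution of Ref. [9]. The Coulomb form holds for $E_b^{-1/2}\ll r\ll Z/E_b$, where the ring is thin and the pairing is weak. In either case, the chemical potential must be tuned to the offset of the trap.

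For a linear trap, Eq. (16) gives only $r_s=R_{TF}/(1+\alpha)$. This explains why the linear trap tried in Ref. [10] balances the ring at a single radius.

The ideal trap has $\kappa=0$. By Eq. (24), it removes the radial drift but leaves all channels $1\le\ell<\ell_*$ unstable.

## IV. CONCLUSIONS

We have proved that the zero-range BdG equations have a static ring soliton at every coupling in all sufficiently wide radial traps, including the uniform disc. No trap turns a ring into a local minimum of the free energy. Pinning a gapped ring at a nondegenerate minimum among real radial profiles makes it exponentially unstable.

To leading order for thin rings, we obtained the curvature-induced potential, the equilibrium radius and the ideal trap. Under the nondegeneracy assumption of Sec. III C, neither the harmonic nor the ideal trap prevents bending.

The theorems do not determine the number of nodal circles or the growth rates, and they do not prove radial dynamical stability at the free-energy maximum. All results are within mean-field theory.

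## References

[1] M. Antezza, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **76**, 043610 (2007).

[2] R. G. Scott, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **106**, 185301 (2011).

[3] A. Cetoli, J. Brand, R. G. Scott, F. Dalfovo, and L. P. Pitaevskii, Phys. Rev. A **88**, 043639 (2013).

[4] W. Van Alphen, H. Takeuchi, and J. Tempere, arXiv:1901.10751.

[5] J. Major and J. Brand, arXiv:2405.08184.

[6] G. Theocharis, D. J. Frantzeskakis, P. G. Kevrekidis, B. A. Malomed, and Y. S. Kivshar, Phys. Rev. Lett. **90**, 120403 (2003).

[7] A. M. Kamchatnov and S. V. Korneev, Phys. Lett. A **374**, 4625 (2010).

[8] P. G. Kevrekidis, W. Wang, R. Carretero-González, and D. J. Frantzeskakis, Phys. Rev. Lett. **118**, 244101 (2017).

[9] L. A. Toikka, J. Hietarinta, and K.-A. Suominen, arXiv:1204.3009.

[10] H.-X. Sun, L.-Y. Cheng, S.-G. Peng, Y.-Q. Li, and P. Zou, arXiv:2511.03208.

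[11] P.-L. Lions, Commun. Math. Phys. **109**, 33 (1987); M. Lewin, Lett. Math. Phys. **108**, 985 (2018).

[12] V. Bach, E. H. Lieb, and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[13] M. Titov, Ph. Jacquod, and C. W. J. Beenakker, arXiv:cond-mat/0106018.

[14] M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988); D. E. Pelinovsky and P. G. Kevrekidis, Z. Angew. Math. Phys. **59**, 559 (2008).

[15] G. Bruun, Y. Castin, R. Dum, and K. Burnett, Eur. Phys. J. D **7**, 433 (1999).

[16] D. Jerison and C. E. Kenig, Ann. Math. **121**, 463 (1985); D. G. de Figueiredo and J.-P. Gossez, Commun. Partial Differ. Equ. **17**, 339 (1992).

[17] H. Hofer, Proc. Am. Math. Soc. **90**, 309 (1984); A. C. Lazer and S. Solimini, Nonlinear Anal. **12**, 761 (1988); N. Ghoussoub, *Duality and Perturbation Methods in Critical Point Theory* (Cambridge University Press, 1993).

[18] M. Randeria, J.-M. Duan, and L.-Y. Shieh, Phys. Rev. Lett. **62**, 981 (1989).

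[19] P. Pieri and G. C. Strinati, Phys. Rev. Lett. **91**, 030401 (2003).
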